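\documentclass[leqno]{amsart}
\usepackage{amssymb,booktabs}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{question}{Question}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}

\newcommand{\store}{\mathord{\downarrow}}
\newcommand{\jump}{\mathord{@}}
\newcommand{\str}[1]{\mathfrak{#1}}
\newcommand{\Prop}{\text{\normalfont\textsc{prop}}}
\newcommand{\Nom}{\text{\normalfont\textsc{nom}}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\HL}{\mathcal{H}}
\newcommand{\om}{\overline{m}}
\newcommand{\on}{\overline{n}}

\begin{document}

\title[Bisimulations in hybrid logic: a short proof]{A short proof of the
modular bisimulation characterisation for hybrid logic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
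Badia, G\u{a}in\u{a}, Knapp, Kowalski and Wirsing characterised each standard
fragment of hybrid logic as the part of first-order logic invariant under a
corresponding kind of $\omega$-bisimulation. We prove their theorem in about a
page, with \L o\'s's theorem as the only outside result. There is no appeal to
compactness, saturation or the L\"owenheim--Skolem theorem, and a single
argument handles all the hybrid operators. The bisimulation is written down
explicitly between two ultraproducts. An example shows that a proof covering
all fragments cannot stay within finite models.
\end{abstract}

\maketitle

\section{Introduction}

Hybrid logic, which originates with Prior, adds to modal logic several ways of
referring to individual states: nominals name them, the binders $\store$ and
$\exists$ assign them to variables, and $\jump$ moves evaluation to them. Each
selection of these features gives a fragment of first-order logic. For
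background see Blackburn \emph{et al.}~\cite{BdRV01}.

Van Benthem~\cite{vB85} identified the modal fragment as consisting of the
formulas invariant under bisimulation. Hybrid analogues were found by Areces
\emph{et al.}~\cite{ABM01} for $\{\store,\jump\}$, by ten Cate~\cite{tC05} for
$\{\jump\}$, and by Hodkinson and Tahiri~\cite{HT10} for $\{\store\}$ without
nominals. Badia \emph{et al.}~\cite[Theorem~3]{BGKKW} then proved one theorem
for every set $\F$ of features: the formulas expressible with $\F$ are those
invariant under $\F$-$\omega$-bisimulations.

Their proof axiomatises finite approximations to a bisimulation in an expanded
signature, in the manner of Lindstr\"om~\cite{Lin69}, and treats the operators
one by one. The shortest established route to theorems of this kind uses
saturation instead; see~\cite[\S2.6]{BdRV01}, and Carreiro~\cite{Car10} for a
general framework. There, two compactness arguments produce models with the
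same modal theory, these are replaced by $\omega$-saturated elementary
extensions, and saturation turns equality of theories into a bisimulation.
For fragments without binders there are also proofs by games, due to
Otto~\cite{Ott04} and Hodkinson~\cite{Hod25}, which give quantitative bounds.
The requirements compare as follows.

\begin{center}\small
\begin{tabular}{ll}
\toprule
Method & Tools \\
\midrule
Lindstr\"om-style & compactness (three times), first-order coding of\\
 & approximate bisimulations, L\"owenheim--Skolem\\
Saturation & compactness (twice), existence of $\omega$-saturated extensions\\
Games (no binders) & first-order locality, unravelling\\
This article & \L o\'s's theorem\\
\bottomrule
\end{tabular}
\end{center}

Our proof has two ingredients. First, every hybrid operator is a diamond on
tuples of states, and every closure condition on a bisimulation is the
back-and-forth condition for one of these diamonds. So there is only one case
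to consider. Secondly, if a formula is not expressible, then for each $i$ it
separates two models that agree on a certain finite set of sentences, large
enough to match $i$ moves. We take the two ultraproducts and relate two tuples
when, for some fixed $r$, their $i$-th coordinates can almost always match
$i-r$ moves. Answering a move replaces $r$ by $r+1$, so this relation is a
bisimulation. We never need models with the same hybrid theory, and we never
realise a type.

The ideas behind both ingredients are classical. Reading quantifiers as
modalities over assignments is the viewpoint of cylindric modal
logic~\cite{Ven95}. Our finite sets of formulas are a form of the
Fra\"iss\'e--Hintikka construction. That an infinite supply of moves survives
any finite play is Lindstr\"om's idea, and it also drives~\cite{BGKKW}.
Ultraproducts over $\omega$ are used to bound modal depth by de
Rijke~\cite{dR95}, and choosing witnesses coordinatewise is familiar from the
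proof that such ultraproducts are countably saturated. What we contribute is
an arrangement of these ideas that makes the intermediate theorems unnecessary.

\section{Terminology and notation}

Fix a finite signature $(\Prop,\Nom)$ of propositional variables and nominals.
A \emph{model} $\str{M}$ is a first-order structure with a non-empty universe
$M$, a binary relation $R$, a unary relation $P$ for each $p\in\Prop$, and a
constant $s$ for each $s\in\Nom$. First-order formulas use these symbols and
equality. For $\om\in M^k$, we write $\om^j_u$ for $\om$ with its $j$-th entry
replaced by $u$, and $\om^\frown u$ for $\om$ with $u$ appended.

Fix also a set of features $\F\subseteq\{\store,\jump,\exists,\Nom\}$. The
language $\HL(\F)$ is built from $\bot$, the members of $\Prop$ and world
variables $x_1,x_2,\dots$, using $\neg$, $\vee$, $\Diamond$ and whichever of
the following $\F$ provides: nominals, $\store x_j$, $\exists x_j$,
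$\jump_{x_j}$, and $\jump_s$. The last requires both $\jump$ and $\Nom$. Since
$\store x\,\psi$ is equivalent to $\exists x(x\wedge\psi)$, we assume that
$\store\in\F$ whenever $\exists\in\F$. We check in \S\ref{sec:bisim} that this
does not affect the bisimulations either.

A formula has \emph{level $k$} if its free variables are among
$x_1,\dots,x_k$. Thus \emph{sentences} are the formulas of level $0$. The
\emph{atoms of level $k$} are the members of $\Prop$, the variables
$x_1,\dots,x_k$, and, if $\Nom\in\F$, the nominals.

\subsection{Semantics}

A \emph{position of level $k$} in $\str{M}$ is a pair $a=(\om,m)\in M^k\times
M$, consisting of values for $x_1,\dots,x_k$ and a current state. Positions of
level $0$ are just states. A position is understood to carry its model with
it, so we write $a\Vdash\psi$ when a formula $\psi$ of level $k$ is true at
$a$. The atoms $p$, $x_j$ and $s$ are true at $a$ when $m\in P^{\str{M}}$,
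$m=\om(j)$ and $m=s^{\str{M}}$, respectively.

The \emph{moves of level $k$} are those operators $O$ in the following table
that belong to $\HL(\F)$. Each determines a relation $a\to_O a'$ between
positions of a model. The last column is explained in \S\ref{sec:bisim}.

\begin{center}
\begin{tabular}{lll}
\toprule
Move $O$ & $(\om,m)\to_O a'$ when $a'$ is & Condition\\
\midrule
$\Diamond$ & $(\om,u)$, for any $u$ with $m\mathrel{R}u$ & (forth), (back)\\
$\jump_{x_j}$, $j\leq k$ & $(\om,\om(j))$ & (atv)\\
$\jump_s$ & $(\om,s^{\str{M}})$ & (atn)\\
$\exists x_j$, $j\leq k$ & $(\om^j_u,m)$, for any $u\in M$ & (ex)\\
$\store x_j$, $j\leq k$ & $(\om^j_m,m)$ & (bind)\\
$\store x_{k+1}$ & $(\om^\frown m,m)$ & (ext)\\
\bottomrule
\end{tabular}
\end{center}

The \emph{target level} of a move is the level of $a'$, which is $k+1$ in the
last row and $k$ in the others. Each level has finitely many atoms and
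finitely many moves. If $\psi$ has the target level of $O$, then $O\psi$ has
level $k$, and the usual truth clauses for all the operators take one form:
\begin{equation}\label{eq:move}
a\Vdash O\psi\iff a'\Vdash\psi\text{ for some $a'$ with }a\to_O a'.
\end{equation}

\subsection{Translations and ultraproducts}

The standard translation of a sentence $\psi$ is a first-order formula in one
free variable, true of exactly those states at which $\psi$ holds. So
$\phi(x)$ is equivalent to the standard translation of $\psi$ just when
$\str{M}\vDash\phi[m]\Leftrightarrow\str{M},m\Vdash\psi$ for all pointed
models $(\str{M},m)$. We then say that $\phi$ is \emph{equivalent to} $\psi$.

Fix a non-principal ultrafilter $U$ on $\omega$. A statement holds for
\emph{almost all} $i$ if the set of $i$ for which it holds is in $U$. The
elements of an ultraproduct $\str{M}=\prod_i\str{M}_i/U$ are classes $[m_i]$
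of sequences, and likewise for tuples. \L o\'s's
theorem~\cite[Theorem~9.5.1]{Hod93} states that, for every first-order formula
$\phi$ and all tuples $\om_i$ from $\str{M}_i$ of the appropriate length,
$\phi$ is true of $[\om_i]$ in $\str{M}$ if and only if it is true of $\om_i$
in $\str{M}_i$ for almost all $i$.

\section{Bisimulations with memory}\label{sec:bisim}

\begin{definition}[cf.~{\cite{ABM01}, \cite[Definition~2]{BGKKW}}]\label{def:bisim}
An \emph{$\F$-$\omega$-bisimulation} between $\str{M}$ and $\str{N}$ is a
family $(B_k)_{k\in\omega}$, where $B_k$ relates positions of level $k$ in
$\str{M}$ to positions of level $k$ in $\str{N}$, such that whenever
$a\mathrel{B_k}b$:
\begin{enumerate}
\item[(A)] $a$ and $b$ satisfy the same atoms of level $k$;
\item[(M)] for each move $O$ of level $k$, with target level $k'$, if
$a\to_O a'$ then there is $b'$ with $b\to_O b'$ and $a'\mathrel{B_{k'}}b'$;
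and if $b\to_O b'$ then there is $a'$ with $a\to_O a'$ and
$a'\mathrel{B_{k'}}b'$.
\end{enumerate}
Pointed models $(\str{M},m)$ and $(\str{N},n)$ are \emph{bisimilar} if
$m\mathrel{B_0}n$ for some such family. A formula $\phi(x)$ is
\emph{invariant} if it has the same truth value in bisimilar pointed models.
\end{definition}

This is the list of conditions in~\cite{BGKKW}, grouped differently. Clause (A)
comprises their (prop), (wvar) and (nom). Clause (M), for each row of the
table, is the condition named in that row; where $\to_O$ is a function, it
just says that the two resulting positions are related. Adding $\store$ to a
set containing $\exists$ changes nothing, because (bind) follows from (ex) and
(wvar). Indeed, if $(\om,m)\mathrel{B_k}(\on,n)$, then (ex) gives $v$ with
$(\om^j_m,m)\mathrel{B_k}(\on^j_v,n)$, and (wvar) forces $v=n$.

One point of interpretation needs attention. We impose (ext) only when $\F$
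contains a binder. The wording of~\cite{BGKKW} can be read as imposing it
always, but on that reading the characterisation fails for
$\F\subseteq\{\jump,\Nom\}$.

\begin{example}\label{ex:ext}
Suppose that (ext) holds, $m\mathrel{B_0}n$ and $m\mathrel{R}m$. Then
$(m,m)\mathrel{B_1}(n,n)$, so (forth) gives a successor $v$ of $n$ with
$(m,m)\mathrel{B_1}(n,v)$, and $v=n$ by (wvar). Hence $R(x,x)$ is invariant.
Yet no sentence of $\HL(\{\jump,\Nom\})$ distinguishes a single reflexive
point from the first point of an infinite successor chain, if all
propositional variables are false and all nominals name an extra isolated
point.
\end{example}

The closing table of~\cite{BGKKW} equates $\emptyset$-$\omega$-bisimulations
with ordinary bisimulations, so Definition~\ref{def:bisim} is the intended
reading. Corollary~\ref{cor:ext} gives the correct statement for the other one.

\begin{lemma}\label{lem:sound}
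Bisimilar pointed models satisfy the same sentences of $\HL(\F)$.
\end{lemma}

\begin{proof}
Let $m\mathrel{B_0}n$, and let all variables of the sentence $\psi$ be among
$x_1,\dots,x_k$. If $\F$ has no binder, then $\psi$ has no variables and we
take $k=0$. Otherwise we apply (ext) $k$ times. In both cases
$((m,\dots,m),m)\mathrel{B_k}((n,\dots,n),n)$. Now $B_k$-related positions
agree on all subformulas of $\psi$, by induction: atoms are covered by (A),
the Boolean steps are trivial, and every other operator is a move from level
$k$ to level $k$, covered by~\eqref{eq:move} and (M).
\end{proof}

\section{Characterisation theorem}\label{sec:main}

A \emph{description} over a finite set $\Gamma$ of formulas is a conjunction
that chooses one of $\gamma$ and $\neg\gamma$ for each $\gamma\in\Gamma$,
taken in a fixed order. The empty conjunction is $\neg\bot$ and the empty
disjunction is $\bot$.

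\begin{definition}
Define finite sets $\Gamma^k_\ell$ of formulas of level $k$ by recursion on
$\ell$, for all $k$ at once. Let $\Gamma^k_0$ be the set of atoms of level
$k$. Obtain $\Gamma^k_{\ell+1}$ from $\Gamma^k_\ell$ by adding all formulas
$O\chi$, where $O$ is a move of level $k$, with target level $k'$, and $\chi$
is a description over $\Gamma^{k'}_\ell$. For positions $a,b$ of level $k$,
possibly in different models, write $a\equiv_\ell b$ if they agree on all
members of $\Gamma^k_\ell$.
\end{definition}

\begin{lemma}\label{lem:step}
If $a\equiv_{\ell+1}b$ and $a\to_O a'$, then there is $b'$ with $b\to_O b'$
and $a'\equiv_\ell b'$.
\end{lemma}

\begin{proof}
Let $k$ and $k'$ be the levels of $a$ and $a'$, and let $\chi$ be the
description over $\Gamma^{k'}_\ell$ true at $a'$. Then $O\chi$ belongs to
$\Gamma^k_{\ell+1}$ and is true at $a$, hence at $b$. By~\eqref{eq:move}, some
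$b'$ with $b\to_O b'$ satisfies $\chi$.
\end{proof}

\begin{lemma}\label{lem:limit}
Let $(\str{M}_i,m_i)$ and $(\str{N}_i,n_i)$ be pointed models with
$m_i\equiv_i n_i$ for every $i\in\omega$. Then $(\prod_i\str{M}_i/U,[m_i])$
and $(\prod_i\str{N}_i/U,[n_i])$ are bisimilar.
\end{lemma}

\begin{proof}
Atoms and the relations $\to_O$ are defined by quantifier-free formulas in the
entries of positions. By \L o\'s's theorem, each of them holds in an
ultraproduct just when it holds in almost all coordinates. For positions
$a=[a_i]$ and $b=[b_i]$ of level $k$ in the two ultraproducts, put
\[
a\mathrel{B_k}b\iff\text{for some $r\in\omega$, we have $i\geq r$ and
$a_i\equiv_{i-r}b_i$ for almost all $i$.}
\]
This does not depend on the representatives, and $r=0$ shows that
$[m_i]\mathrel{B_0}[n_i]$. Clause (A) holds because every $\Gamma^k_\ell$
contains the atoms of level $k$.

For (M), let $r$ witness $a\mathrel{B_k}b$, and let $a\to_O a'=[a'_i]$, of
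level $k'$. For almost all $i$ we have $i>r$, $a_i\equiv_{i-r}b_i$ and
$a_i\to_O a'_i$. For these $i$, Lemma~\ref{lem:step} gives $b'_i$ with
\[
b_i\to_O b'_i\quad\text{and}\quad a'_i\equiv_{i-(r+1)}b'_i.
\]
For the other $i$, let $b'_i$ be any position of level $k'$ in $\str{N}_i$.
Then $b\to_O[b'_i]$, and $r+1$ witnesses $a'\mathrel{B_{k'}}[b'_i]$. The other
half of (M) is symmetric.
\end{proof}

\begin{theorem}[{\cite[Theorem~3]{BGKKW}}]\label{thm:main}
For every set $\F$ of features, the first-order formulas $\phi(x)$ invariant
under $\F$-$\omega$-bisimulations are exactly those equivalent to standard
translations of sentences of $\HL(\F)$.
\end{theorem}

\begin{proof}
Translations of sentences are invariant by Lemma~\ref{lem:sound}. Suppose that
$\phi$ is equivalent to no sentence. Then for each $i$ there are pointed
models with
\[
\str{M}_i\vDash\phi[m_i],\qquad\str{N}_i\nvDash\phi[n_i],\qquad
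m_i\equiv_i n_i,
\]
since otherwise $\phi$ would be equivalent to the finite disjunction of those
descriptions over $\Gamma^0_i$ that hold in some pointed model of $\phi$. The
two ultraproducts are bisimilar by Lemma~\ref{lem:limit}. By \L o\'s's
theorem, $\phi$ is true in the first and false in the second. So $\phi$ is not
invariant.
\end{proof}

The Lindstr\"om-style result on which the original proof
rests~\cite[Theorem~2]{BGKKW} is now a consequence. If $\phi$ separates two
pointed models satisfying the same sentences, then it is equivalent to no
sentence, and so it separates two bisimilar ones. We can also settle the
reading discussed in Example~\ref{ex:ext}.

\begin{corollary}\label{cor:ext}
Let $\F\subseteq\{\jump,\Nom\}$. The formulas invariant under
$\F$-$\omega$-bisimulations that also satisfy \textup{(ext)} are exactly those
equivalent to sentences of $\HL(\F\cup\{\store\})$.
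\end{corollary}

\begin{proof}
Such a formula is in particular invariant under
$(\F\cup\{\store\})$-$\omega$-bisimulations, so Theorem~\ref{thm:main}
applies. Conversely, rename the bound variables of a sentence so that a binder
in the scope of exactly $k$ others is $\store x_{k+1}$. Induction
with~\eqref{eq:move} shows that $B_k$-related positions agree on each
subformula in the scope of exactly $k$ binders. This uses (ext) but never
(bind).
\end{proof}

\section{Final remarks}

The same proof gives two extensions. First, Theorem~\ref{thm:main} holds
relative to any class of pointed models closed under ultraproducts, such as an
elementary class: choose all the pointed models in its proof from that class.
Secondly, the signature may be infinite. Use as indices the pairs
$i=(\sigma,\ell)$, with $\sigma$ a finite subsignature and $\ell\in\omega$.
Let $U$ contain every set
$\{(\sigma',\ell'):\sigma\subseteq\sigma',\ \ell\leq\ell'\}$, and replace
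$\equiv_{i-r}$ by $\equiv_{\ell-r}$ computed over $\sigma$. Any given atom or
move is then available at almost all indices, and any given $r$ is below
$\ell$ at almost all indices, which is what Lemma~\ref{lem:limit} needs.

One might hope to remove the ultraproduct too. For fragments without binders
there are proofs that work equally well over finite
models~\cite{Ros97,Ott04,Hod25}. No such proof can cover all fragments. For
the bounded fragment of first-order logic, which corresponds to
$\{\store,\jump\}$, a failure in the finite was found by Bogaerts \emph{et
al.}~\cite{BCMV24}; see also~\cite{vBCY26}. The next example treats the
fragments with binders together, and answers Question~2 of~\cite{BGKKW}
negatively for them. It plays no part in the proof above.

\begin{proposition}
Suppose that $p\in\Prop$, and that $\F$ contains a binder but not both
$\exists$ and $\jump$. Then some $\phi(x)$ is invariant under
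$\F$-$\omega$-bisimulations between finite models, but is not equivalent over
finite models to any sentence of $\HL(\F)$.
\end{proposition}

\begin{proof}
Write $R[u]$ for the set of successors of $u$. Let $\phi(x)$ say that, for
some $z$, the set $S=R[z]$ contains $x$, meets $P$, is closed under $R$, and
every $u\in S$ with $R[u]\neq S$ has a successor $v$ with
$R[u]\subsetneq R[v]$.

Let $\phi$ hold at $m$ in a finite model. From any point of $S$, a path along
which the successor sets grow leads to some $h\in S$ with $R[h]=S$. So $S$ is
strongly connected. List it as $g_1=m,g_2,\dots,g_k$, and let $d(i,j)$ be the
length of a path from $g_i$ to $g_j$. Let $\delta_j$ be the description over
$\{p\}\cup\{x_i,\Diamond x_i:i\leq k\}$ true at $((g_1,\dots,g_k),g_j)$. With
$\Box=\neg\Diamond\neg$, the sentence
\[
\store x_1\Diamond^{d(1,2)}\store x_2\cdots\Diamond^{d(k-1,k)}\store x_k
\bigwedge_{j\leq k}\Diamond^{d(k,j)}
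\Bigl(x_j\wedge\delta_j\wedge\Box\bigvee_{i\leq k}x_i\Bigr)
\]
holds at $m$. Wherever it holds, the values of its variables form an
$R$-closed set containing the point of evaluation and isomorphic to $S$ with
respect to $R$ and $P$. So it implies $\phi$, with the copy of $h$ as $z$.
Lemma~\ref{lem:sound} now gives invariance between finite models.

Next consider $\{0,\dots,n\}$, with $i\mathrel{R}j$ iff $j\leq i+1$ and with
all nominals naming $0$. The formula $\phi$ holds at $0$ if $P=\{n\}$, and
fails there if $P=\emptyset$. A $\Diamond$ raises the current state by at most
one. The only other operator that changes the current state is $\jump$, and in
the absence of $\exists$ it leads to $0$ or to a state already visited. So the
evaluation at $0$ of a sentence with fewer than $n$ nested diamonds never
reaches $n$, and the sentence has the same value in both models. As $n$ is
arbitrary, no sentence is equivalent to $\phi$ over finite models.
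\end{proof}

Like the other proofs of Theorem~\ref{thm:main}, ours gives no bound on the
sentence it produces.

\begin{question}
For $\F=\{\store\}$ or $\F=\{\exists\}$, how fast can the least depth of a
sentence equivalent to an invariant formula $\phi$ grow with the length of
$\phi$?
\end{question}

\end{document}
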